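\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The weighted Gelfond--Schnirelman bound]
{A short proof of the weighted Gelfond--Schnirelman bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pritsker showed that every weight built from integer polynomials
bounds the integral of Chebyshev's $\psi$-function from below, with
a constant determined by the weighted capacity of $[0,1]$. We give a
short, self-contained proof that takes nothing from potential theory
except the definition of capacity. One explicit test measure
replaces the equilibrium measure and the discrepancy estimates for
Fekete points. The error term improves from $O(x\log^2x)$ to
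$O(x\log x)$.
\end{abstract}

\maketitle

\section{Lower bounds for Chebyshev's function}

According to the Prime Number Theorem, there are asymptotically
$x/\log x$ primes up to $x$. In terms of Chebyshev's function
\[
\psi(x):=\sum_{p^m\le x}\log p=\log\lcm(1,\ldots,\lfloor x\rfloor),
\qquad x\ge1,
\]
the theorem can be written either as $\psi(x)\sim x$ or as
$\int_1^x\psi(t)\,dt\sim x^2/2$. Elementary estimates of the right
order go back to Chebyshev, and their history is told by Diamond
\cite{Dia}. In 1936 Gelfond and Schnirelman found a very quick way to
obtain lower bounds. If $P\in\Z[x]$ has degree less than $n$ and a
nonzero integral over $[0,1]$, then $e^{\psi(n)}|\int_0^1P|$ is a
positive integer, and so
\[
\psi(n)\ge-\log\max_{[0,1]}|P|.
\]
By work of Gorshkov, no choice of polynomials in this inequality
reaches the Prime Number Theorem (see \cite[Ch.~10]{Mon}). Nair
\cite{Nai} and Chudnovsky \cite{Chu} came much closer with polynomials
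in many variables. Multiplying the square of the Vandermonde
determinant by powers of $x_j(1-x_j)$, they proved that
\begin{equation}\label{eq:NC}
\int_1^x\psi(t)\,dt\ge0.99035\,\frac{x^2}{2}
\end{equation}
for large $x$. Marcovecchio \cite{Mar} gave another proof for this
special weight, based on the exact evaluation of a determinant.

Following a suggestion of Chudnovsky, Pritsker \cite{Pri} treated all
weights
\begin{equation}\label{eq:w}
w(x)=\prod_{i=1}^k|Q_i(x)|^{\alpha_i},\qquad x\in[0,1],
\end{equation}
where $\alpha_i>0$ and $Q_i\in\Z[x]$ is a nonzero polynomial of degree
at most $m_i$. His bound involves the weighted capacity $c_w$ of
$[0,1]$, which is defined in Section~2. We prove it in the following
form.

\begin{theorem}\label{thm:main}
For every weight \eqref{eq:w}, with
$\alpha:=\sum_{i=1}^k\alpha_im_i$, we have
\begin{equation}\label{eq:main}
\int_1^x\psi(t)\,dt\ge\frac{-2\log c_w}{4\alpha+3}\,\frac{x^2}{2}
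+O(x\log x)\quad\mbox{as }x\to\infty.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{Pri} is the same statement with the larger error
term $O(x\log^2x)$. As computed there, the weight
$w(x)=(x(1-x))^{0.195}$ gives back \eqref{eq:NC}.

The proof has an arithmetic part and an analytic part. The arithmetic
part is the argument of Nair and Chudnovsky, as arranged in
\cite{Pri}. We give it in full, but claim no novelty for it. The
simplification is in the analytic part, Lemma~\ref{lem:main} below,
which is where the difficulty of the theorem lies. Neither part
relies on any result from the papers we cite.

\section{Weighted energy and Vandermonde determinants}

Factoring the polynomials $Q_i$ over $\C$, we write
\begin{equation}\label{eq:wz}
w(x)=A\prod_{r=1}^K|x-z_r|^{\beta_r},
\qquad A>0,\quad\beta_r>0,\quad z_r\in\C.
\end{equation}
The weighted logarithmic kernel, the minimal energy and the weighted
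capacity are defined by
\begin{equation}\label{eq:cap}
\begin{gathered}
\kappa(s,t):=\log\frac{1}{|s-t|\,w(s)\,w(t)},\\
V_w:=\inf_\mu\iint\kappa(s,t)\,d\mu(s)\,d\mu(t),
\qquad c_w:=e^{-V_w},
\end{gathered}
\end{equation}
where $\mu$ runs over the Borel probability measures on $[0,1]$ (cf.\
\cite{ST}). On $[0,1]^2$ the kernel is bounded below and Lebesgue
integrable, so $V_w$ is finite. The square of the weighted Vandermonde
determinant is
\begin{equation}\label{eq:Delta}
\Delta_n^w(x_1,\ldots,x_n)
:=\prod_{j=1}^nw(x_j)^{2(n-1)}\prod_{i<j}(x_j-x_i)^2
=\exp\Bigl(-\sum_{i\ne j}\kappa(x_i,x_j)\Bigr).
\end{equation}

\begin{lemma}\label{lem:main}
For every weight \eqref{eq:wz} there is a constant $C=C(w)$ such that
\begin{equation}\label{eq:lemma}
\max_{[0,1]^n}\Delta_n^w\le n^{Cn}\,c_w^{\,n^2},\qquad n\ge2.
\end{equation}
\end{lemma}

Pritsker \cite[Lemma 2.1]{Pri} obtained this estimate with
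$e^{O(n\log^2n)}$ in place of $n^{Cn}$, and expected that one
logarithm could be removed. His argument starts from the weighted
equilibrium measure and its variational characterization. The weight
is altered near its zeros, in a way that preserves this measure and
the weighted Fekete points. The bound then comes from the potential
and discrepancy theorems of G\"otz and Saff \cite{GSa}, the H\"older
continuity of the equilibrium potential, and a Cauchy estimate for the
derivatives of Fekete polynomials.

We use only that $V_w$ is an infimum. Given $x_1,\ldots,x_n$, it is
enough to exhibit one measure whose energy is not much larger than
$n^{-2}\sum_{i\ne j}\kappa(x_i,x_j)$. Spreading out point charges for
such a purpose is a classical device, usually traced to Onsager
\cite{Ons} and standard in the study of log-gases (see \cite{Ser}).
Closest to our argument is that of Ma\"{\i}da and Maurel-Segala
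\cite{MMS}, who push ordered points on the line apart before
smoothing them, in a locally Lipschitz external field. In a related
spirit, Bloom \cite[Theorem 2.1]{Blo} uses Markov's inequality to keep
a weighted Vandermonde determinant close to its maximum on a small
product set.

Here the field $-\log w$ is infinite at the zeros of $w$, and the
charges must remain in $[0,1]$. We deal with both points by moving the
configuration slightly towards another one that is ordered in the same
way, both internally and relative to the points $\re z_r$. No distance
that occurs in $\Delta_n^w$ can then lose more than a small fraction
of its length.

\section{Proofs}

All constants, including the implied ones, depend only on the data in
\eqref{eq:w} or \eqref{eq:wz}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\ge2$, put
\[
W:=\prod_{i=1}^kQ_i^{\,2\lceil\alpha_i(n-1)\rceil},\qquad
N:=2\sum_{i=1}^km_i\lceil\alpha_i(n-1)\rceil=2\alpha n+O(1).
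\]
Then $W\in\Z[x]$ has degree at most $N$. Since the $Q_i$ are bounded
on $[0,1]$, we have $0\le W\le C_1w^{2(n-1)}$ there. Let
$D:=\prod_{i<j}(x_j-x_i)$ be the Vandermonde determinant, and let
\[
F:=D^2\,W(x_1)\cdots W(x_n).
\]
This is a nonzero polynomial with $0\le F\le C_1^n\Delta_n^w$ on
$[0,1]^n$.

The exponents in each monomial of $D$ are $0,\ldots,n-1$ in some
order, and the integer polynomial $F/D$ has degree at most $N+n-1$ in
each variable. Hence $F$ is an integer combination of monomials whose
exponents $e_0,\ldots,e_{n-1}$, suitably ordered, satisfy
$e_j+1\le N+n+j$. Such a monomial has integral $\prod_j(e_j+1)^{-1}$
over $[0,1]^n$. Therefore
\[
\Bigl(\prod_{j=0}^{n-1}\lcm(1,\ldots,N+n+j)\Bigr)\int_{[0,1]^n}F
\]
is a positive integer. Taking logarithms and applying
Lemma~\ref{lem:main}, we get
\begin{equation}\label{eq:block}
\int_{N+n}^{N+2n}\psi(t)\,dt=\sum_{j=0}^{n-1}\psi(N+n+j)
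\ge-\log\max_{[0,1]^n}F\ge V_w\,n^2+O(n\log n).
\end{equation}

Set $q:=(2\alpha+1)/(2\alpha+2)$. Given $x\ge4\alpha+4$, take
$n=\lfloor x/(2\alpha+2)\rfloor$, so that the limits of integration in
\eqref{eq:block} are $qx+O(1)$ and $x+O(1)$. The trivial bound
$0\le\psi(t)\le\log(\lfloor t\rfloor!)\le t\log t$ allows us to replace
them by $qx$ and $x$:
\[
\int_{qx}^x\psi(t)\,dt\ge\frac{V_w\,x^2}{(2\alpha+2)^2}-C_2\,x\log x,
\qquad x\ge4\alpha+4,
\]
with $C_2>0$. Add these inequalities for $x,qx,\ldots,q^{J-1}x$, where
$J$ is the first index with $q^Jx<4\alpha+4$. Since $q^Jx>1$ and
$(2\alpha+2)^2(1-q^2)=4\alpha+3$, we obtain
\[
\int_1^x\psi(t)\,dt\ge\frac{V_w}{4\alpha+3}\bigl(x^2-(q^Jx)^2\bigr)
-\frac{C_2}{1-q}\,x\log x.
\]
As $q^Jx=O(1)$ and $V_w=-\log c_w$, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
The points $\re z_r$ that lie in $(0,1)$ divide $[0,1]$ into finitely
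many closed intervals, which we call cells. Let $\eta>0$ be the length
of the shortest cell, and let $\gamma:=1+2\sum_r\beta_r$.

Fix a point of $[0,1]^n$ at which $\Delta_n^w>0$. By symmetry we may
assume that $x_1<\dots<x_n$. Each cell has room for $n$ nonoverlapping
intervals of length $\eta/n$. We can therefore choose nonoverlapping
intervals $Y_1,\ldots,Y_n$ of this length, numbered from left to
right, so that $Y_i$ and $x_i$ lie in a common cell for every $i$. Let
$\mu_i$ be the uniform probability measure on the interval
\[
T_i:=\Bigl(1-\frac1n\Bigr)x_i+\frac1n\,Y_i\subset[0,1],
\]
whose length is $\delta:=\eta/n^2$.

Take any points $t_i=(1-\frac1n)x_i+\frac1ny_i$ with $y_i\in Y_i$. By
construction, $x_i-x_j$ and $y_i-y_j$ never have opposite signs, and
neither do $x_i-\re z_r$ and $y_i-\re z_r$. Consequently
\[
|t_i-t_j|\ge\Bigl(1-\frac1n\Bigr)|x_i-x_j|
\qquad\mbox{and}\qquad
|t_i-z_r|\ge\Bigl(1-\frac1n\Bigr)|x_i-z_r|,
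\]
where the second inequality also uses that $t_i-z_r$ and $x_i-z_r$
have the same imaginary part. By \eqref{eq:wz} and \eqref{eq:cap}, it
follows that
$\kappa(t_i,t_j)\le\kappa(x_i,x_j)+\gamma\log\frac{n}{n-1}$ for
$i\ne j$. Thus
\begin{equation}\label{eq:off}
\iint\kappa\,d\mu_i\,d\mu_j\le\kappa(x_i,x_j)+\frac{\gamma}{n-1},
\qquad i\ne j.
\end{equation}

For $z\in\C$, the mean of $-\log|t-z|$ over an interval of length
$\delta$ is largest when $z$ is the midpoint, and it then equals
$\log(2e/\delta)$. Applying this to each factor in the kernel gives
\begin{equation}\label{eq:diag}
\iint\kappa\,d\mu_i\,d\mu_i\le\gamma\log\frac{2e}{\delta}-2\log A
=O(\log n).
\end{equation}
Now use $\mu=\frac1n\sum_i\mu_i$ as a test measure in \eqref{eq:cap}.
By \eqref{eq:off}, \eqref{eq:diag} and \eqref{eq:Delta},
\[
n^2V_w\le\sum_{i,j=1}^n\iint\kappa\,d\mu_i\,d\mu_j
\le-\log\Delta_n^w(x_1,\ldots,x_n)+O(n\log n).
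\]
The implied constant does not depend on the points $x_i$, and
\eqref{eq:lemma} follows.
\end{proof}

\end{document}
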